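# A short proof of the weighted slice theorem for asymptotically conical Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted divergence free slice theorem of Li–Yan–Zhang for asymptotically conical (AC) Ricci shrinkers, in its original function spaces. The linear theory reduces to one Schauder estimate, and the nonlinear theory to multiplication and composition in one Banach algebra. We also deduce their pointed Gromov–Hausdorff rigidity theorem.

## 1. Introduction

A Ricci shrinker is a complete connected Riemannian manifold $(M^n,g)$ with a function $f$ such that
$$\mathrm{Ric}+\nabla^2f=\tfrac12g .$$
To compare a shrinker with nearby metrics, one must first fix a gauge. On compact manifolds this is done by the slice theorem of Ebin [Ebi70] and its weighted version due to Podestà–Spiro [PS15]. For noncompact shrinkers, Colding–Minicozzi [CM25] studied the linearized gauge operator and imposed the gauge approximately on large sets.

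Li–Yan–Zhang [LYZ-I] constructed an exact global gauge on AC shrinkers, and used it in [LYZ-II] to prove uniqueness of AC tangent flows. Their theorem involves a space $E_m$ of metric perturbations, which may change the asymptotic cone, a space $\mathscr X_k$ of one-forms, and a map $F_Z$ attached to each small $Z\in\mathscr X_k$. These are recalled in Sections 5.1 and 6.1.

**Theorem 1.1 (Weighted divergence free slice).** *Let $(M^n,g,f)$ be an AC Ricci shrinker, $k\ge1$ and $0<\alpha<1$. There is a ball about zero in $\mathscr X_k$ such that, for every sufficiently small $h\in E_{k+4}$, exactly one $Z(h)$ in this ball satisfies*
$$\delta_f\big(F_{Z(h)}^*(g+h)-g\big)=0 .$$
*The map $h\mapsto Z(h)$ is $C^1$, and*
$$\|Z(h)\|_{\mathscr X_k}+\|F_{Z(h)}^*(g+h)-g\|_{E_{k-1}}\le C_k\|h\|_{E_{k+4}} .$$
*The map $F_{Z(h)}$ is a $C^{k+2,\alpha}_{\rm loc}$ diffeomorphism of $M$ isotopic to the identity.*

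This is [LYZ-I, Theorem 1.1], where $k\ge6$ and the shrinker is nontrivial, that is, not Gaussian. For the application, put $\hat L=\frac12\Delta_f+\mathrm{Rm}$ on symmetric two-tensors and
$$\mathrm{ISD}=\{h\in H^2_f:\ \hat Lh=0,\ \delta_fh=0\}.$$

**Theorem 1.2 (Pointed Gromov–Hausdorff rigidity).** *Let $(M^n,g,f)$ be a nontrivial AC Ricci shrinker with $\mathrm{ISD}=\{0\}$. Base every shrinker at a minimum point of its potential. Then every $n$-dimensional Ricci shrinker sufficiently close to $(M,g)$ in the pointed Gromov–Hausdorff topology is isometric to $(M,g)$.*

This is [LYZ-I, Theorem 1.2]. No result of that paper is used below. Its proof of Theorem 1.1 is shortened in three places.

1. One estimate, Theorem 4.1, replaces the drift and cone Hölder spaces, the weighted Fredholm theory, the finite expansions and the terminal estimates of [LYZ-I, §§3–5]. It says that a source in $C^{j-1,\alpha}_{\gamma-1}$ is as good as one in $C^{j-2,\alpha}_{\gamma-2}$. Under the self-similar flow, both give the same bound on the Duhamel integrand.
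2. The radial derivatives of $Z$ need no separate analysis. The condition $\delta_fH\in\mathscr Y_k$ is equivalent to conditions on $H(\nabla f,\cdot)$ and $H(\nabla f,\nabla f)$. Taking $H=\mathcal L_Zg$ gives the required bounds at once.
3. The pullback is not expanded in components. Apart from $dr^2$ and a decaying error, $g+h$ is $r^2$ times a tensor in the variables $(1/r,\theta)$. Its pullback is a sum of terms $r^2w_0\,dw_1\odot dw_2$ with the $w_i$ in one Banach algebra.

Several ideas are borrowed. From [LYZ-I] we take the spaces, the use of the implicit function theorem, the barrier argument of Lemma 4.2, the embedding in Lemma 5.2, and the plan of the proof of Theorem 1.2, whose last step goes back to Li–Zhang [LZ23]. The reduction of the gauge equation to two drift equations comes from [CM25]. Chodosh–Schulze [CS21] used the self-similar flow to prove Schauder estimates on AC self-shrinkers. Splitting a Duhamel integral and interpolating is Lunardi's method [Lun96]. The form of the metric in item 3 is that of Melrose's scattering metrics [Mel94].

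Sections 2 and 3 contain the notation and the Gaussian theory. Section 4 proves the Schauder estimate, and Section 5 applies it to the gauge operator. Both theorems are proved in Section 6.

## 2. Preliminaries

### 2.1 Conventions

Assume $n\ge3$. We identify one-forms with vector fields using $g$, and write $a\odot b=\frac12(a\otimes b+b\otimes a)$. With $\delta$ the divergence, set
$$X=\nabla f,\qquad \delta_f=\delta-\iota_X,\qquad \delta^*=-\operatorname{Sym}\nabla,$$
$$\Delta_f=\Delta-\nabla_X,\qquad L=\Delta_f+\tfrac12,\qquad \mathcal P=\delta_f\delta^* .$$
Thus $\mathcal L_Zg=-2\delta^*Z$. On one-forms, the Ricci identity and the soliton equation give
$$-2\mathcal P=L+d\delta_f,\qquad \delta_f\Delta_f=L\delta_f ;\tag{2.1}$$
see [CM25].

The Sobolev spaces $H^j_f$ use the measure $e^{-f}dV$. A norm $\|\cdot\|$ without subscript is that of $L^2_f$. The space of Killing one-forms in $L^2_f$ is $\mathcal K$. Constants depend only on the shrinker, the fixed choices made below, and the regularity indices.

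### 2.2 AC Ricci shrinkers

We work in the canonical chart at infinity [CDS24, Theorem 3.8]; see also [KW15]. It identifies the complement of a compact set with $(r_0,\infty)\times\Sigma$, where $\Sigma$ is closed, in such a way that
$$X=\tfrac r2\partial_r,\qquad |\nabla^j(g-g_C)|\le C_jr^{-2-j}\quad(j\ge0),\qquad g_C=dr^2+r^2g_\Sigma .\tag{2.2}$$
Hence $|\nabla^j\mathrm{Rm}|=O(r^{-2-j})$. Since $f-|X|^2$ differs from the scalar curvature by a constant, $f=r^2/4+O(1)$. Extend $r$ to a smooth positive function on $M$. Fix a cutoff $\chi$ supported in the end and equal to one near infinity. Put $s=\log r$, so that $\partial_s=2X$ on the end.

For $-1\le t<0$, the self-similar Ricci flow on the end is
$$g(t)=|t|\Psi_t^*g,\qquad \Psi_t(r,\theta)=(|t|^{-1/2}r,\theta).$$
By (2.2), $g(t)\to g_C$ smoothly on compact sets as $t\uparrow0$. The flow equation then shows that $g(t)$ is smooth up to $t=0$.

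### 2.3 Weighted Hölder spaces

Tensors on the end are viewed as sections over the cylinder with coordinates $(s,\theta)$, through their components in the coframe $dr,\ r\,d\theta^i$. A tensor is *homogeneous* if these components do not depend on $s$.

Fix $\alpha\in(0,1)$ and abbreviate $C^{j,\alpha}_\beta$ to $\mathcal C^j_\beta$. Its norm is the $C^{j,\alpha}$ norm of $u$ on a compact core, plus the supremum of the $C^{j,\alpha}$ norms of $r^{-\beta}u$ over the unit slabs of the cylinder. Products add weights, $\nabla$ maps $\mathcal C^{j+1}_\beta$ to $\mathcal C^j_{\beta-1}$, and $\mathcal C^j_\beta\subset H^j_f$.

**Definition 2.1.** For $j\ge1$, let $\mathcal B^j$ be the space of tensors
$$u=\chi u_\infty+u^\star,\qquad u_\infty\in C^{j,\alpha}(\Sigma)\ \text{homogeneous},\qquad u^\star\in\mathcal C^{j-1}_{-1},$$
with the sum of the two norms. Put $\mathcal D^j=\mathcal B^j\cap\mathcal C^j_0$.

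All inclusions and maps between Banach spaces below are bounded. By (2.2) and the Leibniz rule, $\mathcal B^j$ and $\mathcal D^j$ are closed under products and contractions, and
$$\mathcal B^{j+1}\subset\mathcal D^j,\qquad r\nabla:\mathcal B^{j+1}\to\mathcal B^j,\qquad r\nabla:\mathcal D^{j+1}\to\mathcal D^j .\tag{2.3}$$
By Arzelà–Ascoli, these norms are lower semicontinuous under locally uniform convergence. They may therefore be estimated under an integral sign.

We use one classical interpolation theorem [Lun18, Chapter 1]. On a closed manifold, let $0\le a<\nu<b$ with $\nu\notin\mathbb Z$. Then $\|w\|_{C^\nu}$ is comparable to the least $N$ such that, for every $\epsilon\in(0,1]$,
$$w=w'+w''\quad\text{with}\quad \|w'\|_{C^a}\le N\epsilon^{\nu-a},\quad \|w''\|_{C^b}\le N\epsilon^{\nu-b}.\tag{2.4}$$
In other words, $C^\nu$ is a real interpolation space between $C^a$ and $C^b$.

## 3. Weighted Sobolev spaces

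The facts in this section are known in greater generality [CM25, LZ23]. We include their short proofs. The letter $\eta$ denotes compactly supported cutoffs increasing to one, with $|\nabla\eta|\le1$. Integration by parts gives
$$\|\nabla(\eta u)\|^2=-\langle\Delta_fu,\eta^2u\rangle_{L^2_f}+\big\||\nabla\eta|\,u\big\|^2 .\tag{3.1}$$

**Lemma 3.1.**

(i) *We have $\|ru\|\le C_0\|u\|_{H^1_f}$. In particular $\delta_f:H^1_f\to L^2_f$ is bounded, and $H^1_f\subset L^2_f$ is compact.*

(ii) *If a function $q\in L^2_f$ has weighted mean zero, then $\Delta_fw=q$ has a solution with $\|w\|_{H^1_f}\le C\|q\|$.*

(iii) *We have $\mathcal K\subset H^1_f$. For $v\in L^2_f\cap\mathcal K^\perp$ there is a unique $Z\in H^1_f\cap\mathcal K^\perp$ with $\mathcal PZ=v$, and $\|Z\|_{H^1_f}\le C\|v\|$.*

*Proof.* For compactly supported $u$, integrating $\delta_f(|u|^2X)$ gives
$$\big\||X|u\big\|^2=\int_M\big(|u|^2\Delta f+2\langle\nabla_Xu,u\rangle\big)e^{-f}dV .$$
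Since $\Delta f$ is bounded and $|X|\asymp r$ at infinity, Cauchy–Schwarz and density prove the inequality in (i). It makes the tails of a bounded sequence in $H^1_f$ uniformly small in $L^2_f$, so Rellich's theorem gives compactness.

Compactness implies the Poincaré inequality for functions of mean zero. The Riesz representation theorem then gives (ii).

For (iii), the first identity in (2.1) gives, for compactly supported $Z$,
$$\|\nabla Z\|^2\le2\|\delta^*Z\|^2+\tfrac12\|Z\|^2 .$$
Applied to $\eta Z$ with $Z\in\mathcal K$, this shows $\mathcal K\subset H^1_f$. The inequality extends to $H^1_f$, and by compactness $\|Z\|_{H^1_f}\le C\|\delta^*Z\|$ on $H^1_f\cap\mathcal K^\perp$. The Riesz theorem solves the weak equation for test forms in this subspace. For test forms in $\mathcal K$, both sides vanish. ∎

## 4. Schauder estimates for the weighted Laplacian

**Theorem 4.1.** *Let $\gamma\in\{0,1\}$ and $j\ge2$. Suppose a function or one-form $u\in L^2_f$ satisfies, in distributions,*
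$$(\Delta_f+\tfrac\gamma2)u=v_1+v_2,\qquad v_1\in\mathcal C^{j-1}_{\gamma-1},\quad v_2\in\mathcal C^{j-2}_{\gamma-2}.$$
*Then*
$$\|r^{-\gamma}u\|_{\mathcal D^j}\le CN,\qquad N:=\|u\|+\|v_1\|_{\mathcal C^{j-1}_{\gamma-1}}+\|v_2\|_{\mathcal C^{j-2}_{\gamma-2}} .$$

Interior elliptic estimates bound the $C^{j,\alpha}$ norm of $u$ by $CN$ on each compact set. So only the end needs attention.

### 4.1 The maximum principle

**Lemma 4.2.** *In Theorem 4.1, $|u|\le CNr^\gamma$.*

*Proof.* On the end, $(\Delta_f+\frac\gamma2)r^a=\frac{\gamma-a}2r^a+O(r^{a-2})$. Hence we can fix $r_*>2C_0$ so that $b=r^\gamma-r^{\gamma-1}$ satisfies
$$b>0,\qquad (\Delta_f+\tfrac\gamma2)b\le-\tfrac14r^{\gamma-1}\qquad\text{on }\{r\ge r_*\}.$$
Choose a constant $K$ such that $|u|\le KNb$ near $\{r=r_*\}$ and $|v_1+v_2|\le\frac14KNr^{\gamma-1}$ on $\{r\geq r_*\}$. Let $w=(|u|-KNb)_+$ on $\{r\ge r_*\}$, extended by zero.

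Then $w\in L^2_f$ is locally Lipschitz, and Kato's inequality gives $(\Delta_f+\frac\gamma2)w\ge0$ weakly. By (3.1), $\|\nabla(\eta w)\|^2\le2\|w\|^2$. Lemma 3.1(i) now gives $r_*\|\eta w\|\le2C_0\|w\|$. Letting $\eta\uparrow1$, we obtain $w=0$. ∎

### 4.2 A parabolic estimate

Put $\nu=j+\alpha$. Fix a closed slab $A$ in the end, and a unit slab $A'$ in its interior.

**Lemma 4.3.** *Let $V(t)$ be a smooth family of bundle endomorphisms on $A\times[-1,0]$. Suppose that $U,G_1,G_2$ are continuous on $A\times[-1,0)$ and*
$$\partial_tU=\Delta_{g(t)}U+V(t)U+G_1+G_2,$$
$$|U|\le N,\qquad \|G_\sigma(t)\|_{C^{\nu-\sigma}(A)}\le N|t|^{\sigma/2-1}\quad(\sigma=1,2).$$
*Then, for $-\frac12\le t\le t'<0$,*
$$\|U(t)\|_{C^\nu(A')}\le CN,\qquad \|U(t')-U(t)\|_{C^{\nu-1}(A')}\le CN|t|^{1/2}.\tag{4.1}$$

*Proof.* Place $A$ in the closed manifold $S^1\times\Sigma$. Extend $g(t)$ and $V(t)$ smoothly, and cut off the $G_\sigma$, changing nothing in a neighborhood of $A'$. Let $S(t,\tau)$ be the evolution operator of $\mathcal A_t=\Delta_{g(t)}+V(t)$. For real $a\ge0$ and integers $l\ge0$, it satisfies the standard bound
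$$\|S(t,\tau)w\|_{C^{a+l}}\le C(t-\tau)^{-l/2}\|w\|_{C^a}.\tag{4.2}$$
Indeed, for integer $a$ and $w(t)=S(t,\tau)w$, the function
$$\textstyle P=\sum_{i\le a}|\nabla^iw(t)|^2+(t-\tau)|\nabla^{a+1}w(t)|^2$$
satisfies $(\partial_t-\Delta)P\le CP$. The maximum principle gives (4.2) for $l=0,1$. Iteration gives every $l$, and interpolation gives every $a$.

Put $G=G_1+G_2$. For $\tau<t<0$ we have $|\tau|\ge t-\tau$, and hence $|\tau|^{\sigma/2-1}\le(t-\tau)^{\sigma/2-1}$. Apply (4.2) to $G_\sigma$ with $a=\nu-\sigma$ and $l=\sigma\mp1$. The resulting exponents do not depend on $\sigma$:
$$\|S(t,\tau)G(\tau)\|_{C^{\nu-1}}\le\frac{CN}{(t-\tau)^{1/2}},\qquad \|S(t,\tau)G(\tau)\|_{C^{\nu+1}}\le\frac{CN}{(t-\tau)^{3/2}} .\tag{4.3}$$

Set $W(t)=\int_{-1}^tS(t,\tau)G(\tau)\,d\tau$. By (4.3), the part of this integral with $t-\tau\le\epsilon^2$ has $C^{\nu-1}$ norm at most $CN\epsilon$. The rest has $C^{\nu+1}$ norm at most $CN\epsilon^{-1}$. So (2.4) gives $\|W(t)\|_{C^\nu}\le CN$. Next,
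$$W(t')-W(t)=\int_t^{t'}S(t',\tau)G(\tau)\,d\tau+\int_t^{t'}\!\!\int_{-1}^t\mathcal A_\rho S(\rho,\tau)G(\tau)\,d\tau\,d\rho .$$
By (4.3), each term has $C^{\nu-1}$ norm at most $CN|t|^{1/2}$. Thus $W$ satisfies (4.1).

Finally, $U-W$ is bounded by $CN$ and solves the homogeneous equation near $A'$. Interior parabolic estimates bound all its space and time derivatives on $A'\times[-\frac12,0)$ by $CN$. ∎

### 4.3 Proof of Theorem 4.1

Let $q=0$ if $u$ is a function and $q=1$ if it is a one-form. On $A$ put
$$U(t)=|t|^{(\gamma+q)/2}\Psi_t^*u,\qquad G_\sigma(t)=-|t|^{(\gamma+q)/2-1}\Psi_t^*v_\sigma .$$
The soliton equation gives $\mathcal L_Xu=\nabla_Xu+\frac q2u-q\,\mathrm{Ric}(u)$. Therefore
$$\partial_tU=\Delta_{g(t)}U-q\,\mathrm{Ric}_{g(t)}(U)+G_1+G_2 .$$
Write $u=r^\gamma\hat u$, $v_\sigma=r^{\gamma-\sigma}\hat v_\sigma$ and $|t|=e^{-2T}$. In components,
$$U(t)=r^\gamma\hat u(s+T,\theta),\qquad G_\sigma(t)=-|t|^{\sigma/2-1}r^{\gamma-\sigma}\hat v_\sigma(s+T,\theta).$$
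By Lemma 4.2, the hypotheses of Lemma 4.3 hold with $CN$ in place of $N$.

The translates $\hat u(\cdot+T,\cdot)$ are thus bounded by $CN$ in $C^{j,\alpha}(A')$. They converge in $C^{j-1,\alpha}(A')$ as $T\to\infty$, with error at most $CNe^{-T}$. The limit is independent of $s$, and its $C^{j,\alpha}$ norm is at most $CN$. This is the asserted bound for $\hat u$ in $\mathcal D^j$. ∎

## 5. Gauge spaces and estimates

### 5.1 The spaces

Fix $k\ge1$. The following spaces are those of [LYZ-I, §5].

**Definition 5.1.** The space $E_m$ consists of the symmetric two-tensors
$$h=\chi\,(r^2c_0+rc_{-1}+2\,dr\odot b_{-1})+h^\star .$$
Here $c_0,c_{-1}$ are $C^{m,\alpha}$ symmetric two-tensors on $\Sigma$ and $b_{-1}$ is a $C^{m,\alpha}$ one-form on $\Sigma$, all pulled back to the end, while $h^\star\in\mathcal C^m_{-2}$. The norm is the sum of the four norms. Further, let
$$\mathscr S_k=\mathcal C^{k+1}_0+\mathcal C^{k-1}_{-2},$$
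with the infimum norm, and define spaces of one-forms by
$$\mathscr Y_k=\{v\in\mathcal B^{k+1}:\delta_fv\in\mathscr S_k\},\qquad \|v\|_{\mathscr Y_k}=\|v\|_{\mathcal B^{k+1}}+\|\delta_fv\|_{\mathscr S_k},$$
$$\mathscr X_k=\{Z\in H^2_f\cap\mathcal K^\perp:\mathcal PZ\in\mathscr Y_k\},\qquad \|Z\|_{\mathscr X_k}=\|Z\|_{H^2_f}+\|\mathcal PZ\|_{\mathscr Y_k}.$$

The definition of $\mathscr Y_k$ in [LYZ-I] also requires $v_\infty(\partial_r)=0$. This is automatic, because $v(X)=\delta v-\delta_fv$ is bounded. The space $\mathscr Y_k$ is complete, since $\delta_f$ is continuous on distributions.

**Lemma 5.2.** *We have $\mathcal C^k_{-1}\subset\mathscr S_k$. Consequently $\mathcal B^{k+1}\subset\mathscr S_k$ and $\nabla\mathcal B^{k+1}\subset\mathscr S_k$.*

*Proof.* Let $w$ have norm one in $\mathcal C^k_{-1}$. By a partition of unity, cut it into pieces supported in slabs. On a slab where $r\asymp R$, the piece has $C^{k,\alpha}$ norm at most $CR^{-1}$. Apply (2.4) with $\epsilon=R^{-1}$. The piece splits into a term of size $CR^{-2}$ in $C^{k-1,\alpha}$ and a term of size $C$ in $C^{k+1,\alpha}$. Cut these off in a slightly larger slab and sum. The other claims follow, since $\nabla\mathcal B^{k+1}\subset\mathcal C^k_{-1}+\mathcal C^{k-1}_{-2}$. ∎

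Let $\mathcal H$ be the Banach space of symmetric two-tensors $H$ with
$$H\in\mathcal C^{k+1}_0,\qquad H(X,\cdot)\in\mathcal B^{k+1},\qquad H(X,X)\in\mathscr S_k .$$
Note that $\mathcal C^{k+1}_{-2}\subset\mathcal H\cap E_{k-1}$.

**Lemma 5.3.** *A symmetric tensor $H\in\mathcal C^{k+1}_0$ lies in $\mathcal H$ if and only if $\delta_fH\in\mathscr Y_k$. Moreover, $\|H\|_{\mathcal H}\asymp\|H\|_{\mathcal C^{k+1}_0}+\|\delta_fH\|_{\mathscr Y_k}$.*

*Proof.* We have
$$\delta_fH=\delta H-H(X,\cdot),$$
$$\delta_f\delta_fH=\delta\delta H-2\delta\big(H(X,\cdot)\big)+\langle H,\nabla^2f\rangle+H(X,X).$$
Since $\delta H\in\mathcal C^k_{-1}\subset\mathcal B^{k+1}$, the first identity shows that $\delta_fH\in\mathcal B^{k+1}$ exactly when $H(X,\cdot)\in\mathcal B^{k+1}$. In that case, the first three terms on the right of the second identity lie in $\mathscr S_k$ by Lemma 5.2. ∎

### 5.2 The gauge operator

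Fix a far end $Q=\{r\ge r_1\}$, with $\chi=1$ on $\{r\ge r_1/2\}$. Function spaces on $Q$ are defined by restriction. Let $\mathcal T$ be the Banach algebra of functions
$$\mathcal T=\{w\in\mathcal D^{k+2}(Q):\ r\partial_sw\in\mathcal B^{k+1}(Q)\}.$$
Embed $\Sigma$ isometrically in some $\mathbb R^\ell$, and regard $\theta$ as an $\mathbb R^\ell$-valued function. Then $1/r$ and the components of $\theta$ lie in $\mathcal T$. The radial and angular components of a vector field $Z$ are
$$\xi=dr(Z),\qquad \zeta=d\theta(Z)\in T_\theta\Sigma\subset\mathbb R^\ell .$$

**Proposition 5.4.** *The map $\mathcal P:\mathscr X_k\to\mathscr Y_k\cap\mathcal K^\perp$ is an isomorphism of Banach spaces. Every $Z\in\mathscr X_k$ lies in $\mathcal C^{k+2}_1$, and on $Q$*
$$\xi\in\mathcal B^{k+2},\qquad r\partial_s\xi\in\mathscr S_k,\qquad \xi/r\in\mathcal T,\qquad \zeta\in\mathcal T^\ell .\tag{5.1}$$
*All these norms are at most $C\|Z\|_{\mathscr X_k}$.*

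*Proof.* Let $v\in\mathscr Y_k\cap\mathcal K^\perp$, and let $Z$ be the solution of $\mathcal PZ=v$ from Lemma 3.1(iii). Every membership below holds with norm at most $C\|v\|_{\mathscr Y_k}$. The function $p=\delta_fZ$ lies in $L^2_f$, and (2.1) gives
$$Lp=-\delta_fv,\qquad LZ=-dp-2v .$$

*Step 1: the divergence.* Write $-\delta_fv=q_0+q_2$, with $q_0\in\mathcal C^{k+1}_0$ and $q_2\in\mathcal C^{k-1}_{-2}$. By moving a multiple of a fixed bump function from $q_2$ to $q_0$, we may assume that $q_2$ has mean zero. Solve $\Delta_fw=q_2$ by Lemma 3.1(ii).

Theorem 4.1 with $(\gamma,j)=(0,k+1)$ gives $w\in\mathcal C^{k+1}_0\subset r\mathcal B^{k+2}$. Then $L(p-w)=q_0-\frac12w\in\mathcal C^{k+1}_0$. Theorem 4.1 with $(\gamma,j)=(1,k+2)$ gives $p\in r\mathcal B^{k+2}$.

*Step 2: the field.* By (2.3), $dp\in\mathcal B^{k+1}$. Hence
$$LZ\in\mathcal B^{k+1}\subset\mathcal C^{k+1}_0+\mathcal C^k_{-1},$$
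and Theorem 4.1 gives $Z\in r\mathcal D^{k+2}$. Thus $\xi/r$ and $\zeta$ lie in $\mathcal D^{k+2}$.

In particular $Z\in\mathcal C^{k+2}_1\subset H^2_f$. So $Z\in\mathscr X_k$ and $\|Z\|_{\mathscr X_k}\le C\|v\|_{\mathscr Y_k}$. Conversely, integration by parts shows $\mathcal P\mathscr X_k\perp\mathcal K$, and $\mathcal P$ is injective on $\mathscr X_k$ by Lemma 3.1(iii). This proves the first assertion.

*Step 3: the radial component.* On $Q$,
$$\tfrac12r\xi=g_C(X,Z)=\delta Z-p-(g-g_C)(X,Z).$$
The first and last terms on the right lie in $\mathcal C^{k+1}_0\subset r\mathcal B^{k+2}$. By Step 1, $\xi\in\mathcal B^{k+2}$. Hence $r\,d\xi$ and $\partial_s\xi$ lie in $\mathcal B^{k+1}$. So does $r\partial_s(\xi/r)=\partial_s\xi-\xi$, which proves $\xi/r\in\mathcal T$.

*Step 4: the radial derivatives.* We have $\mathcal L_Zg\in\mathcal C^{k+1}_0$ and $\delta_f\mathcal L_Zg=-2v\in\mathscr Y_k$. By Lemma 5.3, $\mathcal L_Zg\in\mathcal H$. Since $\mathcal L_Z(g-g_C)\in\mathcal C^{k+1}_{-2}$, also $\mathcal L_Zg_C\in\mathcal H$ on $Q$. From $g_C=dr^2+r^2\langle d\theta,d\theta\rangle$ we compute
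$$(\mathcal L_Zg_C)(\partial_s,\partial_s)=2r\partial_s\xi,$$
$$(\mathcal L_Zg_C)(\partial_s,\cdot)=r\,d\xi+(\partial_s\xi)\,dr+\langle r\partial_s\zeta,\ r\,d\theta\rangle .$$
The first identity gives $r\partial_s\xi\in\mathscr S_k$. The second and Step 3 give $\langle r\partial_s\zeta,r\,d\theta\rangle\in\mathcal B^{k+1}$. As $\partial_s\zeta$ is tangent to $\Sigma$, this means $r\partial_s\zeta\in\mathcal B^{k+1}$. ∎

## 6. Weighted slice theorem and rigidity

### 6.1 The pullback

As in [LYZ-I], fix a smooth affine connection on $M$ which, on a far end, is the product of the flat connection in $r$ and the Levi-Civita connection of $g_\Sigma$. Using its exponential map, put $F_Z(x)=\operatorname{Exp}^{\rm a}_x(Z(x))$. We take $r_1$ so large that the connection is a product on $\{r\ge r_1/2\}$. For small $Z\in\mathscr X_k$ we have $|\xi|\le r/2$, and
$$F_Z(r,\theta)=\big(r+\xi,\ \exp^{g_\Sigma}_\theta\zeta\big)\qquad\text{on }Q.\tag{6.1}$$

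**Lemma 6.1.** *Let $\mathcal V$ be either $C^{j,\alpha}$ of a compact smooth domain, with $j\ge1$, or $\mathcal T$, with $j=k+2$. Then*
$$C^{j+2,\alpha}(\mathbb R^d)\times\mathcal V^d\to\mathcal V,\qquad (a,w)\mapsto a(w),$$
*is $C^1$, and its differential is Lipschitz on bounded sets.*

*Proof.* We first show that, for $w$ in a bounded set,
$$\|a(w)\|_{\mathcal V}\le C\|a\|_{C^{j,\alpha}} .\tag{6.2}$$
For Hölder spaces, this is the chain rule. It also holds for $\mathcal D^j$ with $j\ge2$, because
$$a(w)-a(w_\infty)=\int_0^1da(w_\infty+\tau w^\star)\,w^\star\,d\tau\in\mathcal C^{j-1}_{-1}.$$
For $w\in\mathcal T^d$ we obtain $a(w)\in\mathcal D^{k+2}$ and $da(w)\in\mathcal D^{k+1}$. Hence $r\partial_s\big(a(w)\big)=da(w)\,r\partial_sw\in\mathcal B^{k+1}$, which proves (6.2).

By Taylor's formula, $(a+\dot a)(w+\dot w)-a(w)$ equals $\dot a(w)+da(w)\dot w$ plus
$$\int_0^1\Big(d\dot a(w+\tau\dot w)\,\dot w+(1-\tau)\,d^2a(w+\tau\dot w)(\dot w,\dot w)\Big)d\tau .$$
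Since $\mathcal V$ is an algebra, (6.2) bounds this remainder by $C(\|\dot a\|_{C^{j+2,\alpha}}+\|\dot w\|_{\mathcal V})^2$. The first-order Taylor formula for $\dot a$ and $da$ gives the Lipschitz bound in the same way. ∎

**Lemma 6.2.** *The map $(w_0,w_1,w_2)\mapsto r^2w_0\,dw_1\odot dw_2$ is bounded and trilinear from $\mathcal T^3$ to $\mathcal H\cap E_{k-1}$ on $Q$.*

*Proof.* For $w\in\mathcal T$, the one-form $r\,dw$ lies in $\mathcal D^{k+1}$, and $(r\,dw)(X)=\frac12r\partial_sw$ lies in $\mathcal B^{k+1}$. So the product lies in $\mathcal C^{k+1}_0$, and its single and double contractions with $X$ lie in $\mathcal B^{k+1}\subset\mathscr S_k$. This is the bound in $\mathcal H$.

Let $c\in C^{k+1,\alpha}(\Sigma)$ be the limit of $r\partial_sw$. Then $\partial_sw-c/r\in\mathcal C^k_{-2}$. Integrating from $s=\infty$ gives $w-(w_\infty-c/r)\in\mathcal C^k_{-2}$, and therefore
$$r\,dw\equiv r\,dw_\infty+r^{-1}(c\,dr-r\,dc)\pmod{\mathcal C^{k-1}_{-2}} .$$
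The leading term $r\,dw_\infty$ is tangential. In the product, the term of degree zero is thus tangential, and the term of degree $-1$ has no $dr^2$ component. The remainder lies in $\mathcal C^{k-1}_{-2}$. This is the bound in $E_{k-1}$. ∎

**Proposition 6.3.** *The map $H(h,Z)=F_Z^*(g+h)-g$ is $C^1$ from a neighborhood of zero in $E_{k+4}\times\mathscr X_k$ to $\mathcal H\cap E_{k-1}$.*

*Proof.* On a fixed compact set only the $C^{k+1,\alpha}$ norm is involved. There the claim follows from $Z\in\mathcal C^{k+2}_1$ and Lemma 6.1, applied in finitely many charts.

On the far end put $x=1/r$ and $y=(x,\theta)\in\mathbb R^{1+\ell}$. By Definition 5.1,
$$g+h=dr^2+r^2a+e,$$
where
$$a=g_\Sigma+c_0+xc_{-1}-2\,dx\odot b_{-1},\qquad e=g-g_C+h^\star\in\mathcal C^{k+4}_{-2}.$$
Using a tubular neighborhood of $\Sigma$ and a cutoff, write $a=\sum a_{il}(y)\,dy^i\odot dy^l$ with $a_{il}\in C^{k+4,\alpha}(\mathbb R^{1+\ell})$. Both $a_{il}$ and $e$ are continuous affine functions of $h$. We treat the three terms of $g+h$ separately.

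*The term $r^2a$.* By (6.1),
$$Y:=y\circ F_Z=\Big(\frac{x}{1+\xi/r},\ \exp_\theta\zeta\Big)$$
is a fixed smooth function of $(x,\theta,\xi/r,\zeta)$. By (5.1) and Lemma 6.1, $Y$ and then $a_{il}(Y)$ are $C^1$ functions of $(h,Z)$ with values in $\mathcal T$. Lemma 6.2 shows that
$$F_Z^*(r^2a)=\sum r^2(1+\xi/r)^2a_{il}(Y)\,dY^i\odot dY^l$$
is $C^1$ with values in $\mathcal H\cap E_{k-1}$. The fixed tensor $r^2g_\Sigma$ lies in the same space.

*The term $e$.* A two-tensor is in $\mathcal C^j_{-2}$ exactly when it is uniformly $C^{j,\alpha}$ for the cylinder metric $ds^2+g_\Sigma$. In the coordinates $(s,\theta)$, the map $F_Z$ is $(s+\log(1+\xi/r),\exp_\theta\zeta)$, and $\xi/r,\zeta\in\mathcal C^{k+2}_0$. Apply Lemma 6.1 in charts on each slab; the constants do not depend on the slab. It follows that $F_Z^*e$ is $C^1$ with values in $\mathcal C^{k+1}_{-2}\subset\mathcal H\cap E_{k-1}$. The fixed tensor $g-g_C$ lies there too.

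*The term $dr^2$.* Its contribution is the polynomial
$$D=F_Z^*(dr^2)-dr^2=2\,dr\odot d\xi+d\xi^2 .$$
Since $\xi\in\mathcal C^{k+2}_1$, we have $D\in\mathcal C^{k+1}_0$. By (5.1),
$$D(\partial_s,\cdot)=r\,d\xi+(\partial_s\xi)(dr+d\xi)\in\mathcal B^{k+1},$$
$$D(\partial_s,\partial_s)=2r\partial_s\xi+(\partial_s\xi)^2\in\mathscr S_k .$$
Also $D-2\,dr\odot d\xi_\infty\in\mathcal C^k_{-2}$, so $D\in E_{k-1}$. These bounds apply separately to the linear part of $D$ and to the bilinear form of its quadratic part. Hence $D$ is a smooth function of $Z$. ∎

### 6.2 Proof of Theorem 1.1

Put $P(h,Z)=\delta_fH(h,Z)$. By Lemma 5.3 and Proposition 6.3, $P$ is a $C^1$ map into $\mathscr Y_k$. Since $H(h,Z)\in H^1_f$ and $\mathcal K\subset H^1_f$, integration by parts shows that $P$ takes values in $\mathcal K^\perp$. Moreover $P(0,0)=0$ and
$$\mathrm D_ZP(0,0)W=\delta_f\mathcal L_Wg=-2\mathcal PW .$$
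By Proposition 5.4, this is an isomorphism from $\mathscr X_k$ onto $\mathscr Y_k\cap\mathcal K^\perp$.

The implicit function theorem gives the $C^1$ map $h\mapsto Z(h)$ and its uniqueness in a fixed ball. The maps $h\mapsto Z(h)\in\mathscr X_k$ and $h\mapsto H(h,Z(h))\in E_{k-1}$ are $C^1$ and vanish at zero. This gives the stated estimate.

Finally, $Z=Z(h)$ is small in $\mathcal C^{k+2}_1$. So the maps $F_{\tau Z}$, $0\le\tau\le1$, are locally $C^{k+2,\alpha}$, and they are uniformly $C^1$ close to the identity both on the core and on the cylinder. Each is a proper local diffeomorphism, hence a covering map. Each is homotopic to the identity, hence surjective on $\pi_1$, and so has one sheet. These maps form the required isotopy. ∎

### 6.3 Application: rigidity of AC Ricci shrinkers

From now on the shrinker is nontrivial. By the classification of three-dimensional shrinkers, $n\ge4$. We use two published results.

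**Compactness** [LLW21, Theorem 1.1 and Proposition 5.8]. Suppose $n$-dimensional Ricci shrinkers, based at minima of their potentials, converge in the pointed Gromov–Hausdorff sense to a smooth $n$-dimensional Riemannian manifold. Then a subsequence converges in the pointed smooth Cheeger–Gromov sense, and the gradients of the potentials converge to the gradient of a shrinker potential on the limit.

**Pseudolocality** [LW24, Theorem 1.6]. For each $\kappa\in(0,1)$ there is $\epsilon=\epsilon(n,\kappa)>0$ with the following property. Suppose a ball $B(x,\rho)$ in a Ricci shrinker has volume at least $\kappa\rho^n$, and $|\mathrm{Rm}|\le(\kappa\rho)^{-2}$ on it. Then the self-similar flow satisfies $|\mathrm{Rm}|(x,t)\le(\epsilon\rho)^{-2}$ for $-1\le t<\min\{0,-1+(\epsilon\rho)^2\}$.

We also note that $M$ has no nonzero parallel one-form $\omega$. Such a form would satisfy $\omega=2\,d(\omega(X))$, so $M$ would split off a line. Curvature decay would then make $M$ flat, hence Gaussian. By Lemma 3.1(i), it follows that
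$$\|\omega\|\le C\|\nabla\omega\|\qquad\text{for all one-forms }\omega\in H^1_f .\tag{6.3}$$

**Lemma 6.4.** *Let the shrinkers $(M_i^n,g_i,f_i,p_i)$ converge to $(M,g)$ as in the compactness statement. After passing to a subsequence, there are diffeomorphisms $M\to M_i$ under which $g_i-g\to0$ in every $E_m$.*

*Proof.* Let $\iota_i$ be the Cheeger–Gromov embeddings, whose images contain $p_i$, and put $X_i=\nabla^{g_i}f_i$. Two potentials on $M$ differ by a function with parallel gradient. So $\iota_i^*X_i\to X$ in $C^\infty_{\rm loc}$.

Fix $\kappa\in(0,1)$ smaller than the volume of the Euclidean unit ball, and let $\rho=1/\epsilon(n,\kappa)$. Choose $r_2>r_1$ so large that all balls of radius $\rho$ centered in $\{r\ge r_2\}$ satisfy the hypotheses of pseudolocality with strict inequality.

*Step 1: the maps.* Extend $\iota_i|_{\{r=r_2\}}$ to $\{r\ge r_2\}$ so that it carries the flow of $X$ to the complete flow of $X_i$. Composed with $\iota_i^{-1}$, this extension tends to the identity in $C^\infty_{\rm loc}$. Patch it with $\iota_i$ across $\{r_2\le r\le2r_2\}$. We obtain maps $\Phi_i:M\to M_i$ with
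$$\Phi_i=\iota_i\ \text{ on }\{r\le r_2\},\qquad d\Phi_i(X)=X_i\ \text{ on }\{r\ge2r_2\},\qquad \iota_i^{-1}\Phi_i\to\mathrm{id}\ \text{ in }C^\infty_{\rm loc}.$$
For large $i$, $\Phi_i$ is a local diffeomorphism on $\{r\le3r_2\}$. It is then one everywhere, since it intertwines the two flows. Put $\tilde g_i=\Phi_i^*g_i$.

*Step 2: convergence at infinity.* Take the slabs $A'\subset A$ of Section 4.2 inside $\{r>2r_2\}$. On $A$, the flow $\tilde g_i(t)=|t|\Psi_t^*\tilde g_i$ is the pullback by $\Phi_i$ of the self-similar flow of $M_i$. For large $i$, pseudolocality gives $|\mathrm{Rm}|\le1$ on $A\times[-1,0)$. Shi's local estimates [Shi89] then bound all derivatives of the curvature near $A'$ for $t\ge-\frac12$.

Integrating the flow equation, we see that the metrics $\tilde g_i(t)$ are uniformly positive and uniformly Lipschitz in $t$ with values in each $C^j(A')$. They converge to $g(t)$ for each $t<0$. Hence they converge uniformly for $t\in[-1,0]$, and so do their Ricci tensors. Thus $h_i(t)=\tilde g_i(t)-g(t)$ satisfies
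$$\|h_i(0)\|_{C^j(A')}+\sup_{-1\le t<0}|t|^{-1}\|h_i(t)-h_i(0)\|_{C^j(A')}\to0 .$$
In components, $h_i(t)$ is the translate of $\tilde g_i-g$ by $T$, where $|t|=e^{-2T}$. Therefore there are homogeneous metrics $G_i$ such that
$$G_i\to g_C\ \text{ smoothly},\qquad \tilde g_i-G_i\to g-g_C\ \text{ in every }\mathcal C^j_{-2}(Q).\tag{6.4}$$

In particular $\tilde g_i$ is complete, so the local isometry $\Phi_i$ is a covering map. The field $\Phi_i^*X_i$ has no zeros in $\{r\ge r_2\}$, while $X_i(p_i)=0$. So $\Phi_i^{-1}(p_i)$ lies in $\{r<r_2\}$, where $\Phi_i$ is injective. Hence $\Phi_i$ is a diffeomorphism.

*Step 3: the radial coordinate.* On the far end, $\nabla^{\tilde g_i}X=\frac12\mathrm{Id}-\mathrm{Ric}_{\tilde g_i}$. Letting $r\to\infty$ gives $\nabla^{G_i}X=\frac12\mathrm{Id}$, and so
$$G_i(X,\cdot)=d|X|^2_{G_i}.$$
Write $|X|_{G_i}=\lambda_i(\theta)\,r/2$. Then $\lambda_i\to1$ smoothly, and $\Lambda_i(s,\theta)=(s-\chi\log\lambda_i(\theta),\theta)$ defines a diffeomorphism of $M$ for large $i$.

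Where $\chi=1$, the map $\Lambda_i$ preserves $X$, and $X$ has length $r/2$ for $\Lambda_i^*G_i$. Therefore $(\Lambda_i^*G_i)(X,\cdot)=d(r^2/4)=g_C(X,\cdot)$. So the homogeneous tensor $\Lambda_i^*G_i-g_C$ is tangential. The maps $\Lambda_i$ tend to the identity uniformly on the cylinder, with all derivatives. By (6.4), $\Lambda_i^*\tilde g_i-g\to0$ in every $E_m$. ∎

**Lemma 6.5.** *If $\mathrm{ISD}=\{0\}$, then $\|H\|_{H^1_f}\le C\|\hat LH\|$ for all $H\in H^2_f$ with $\delta_fH=0$.*

*Proof.* Integration by parts gives $\|\nabla H\|^2\le C(\|H\|^2+\|\hat LH\|^2)$. If the lemma fails, compactness therefore produces a nonzero $H\in H^1_f$ with $\hat LH=0$ and $\delta_fH=0$. It is smooth by elliptic regularity. Since $\mathrm{Rm}$, $\nabla\mathrm{Rm}$, $\nabla^2f$ and $|X||\mathrm{Rm}|$ are bounded, commuting derivatives gives $|\Delta_f\nabla H|\le C(|H|+|\nabla H|)$. By (3.1), $H\in H^2_f$. Thus $H\in\mathrm{ISD}$, a contradiction. ∎

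*Proof of Theorem 1.2.* Suppose that shrinkers $(M_i,g_i,f_i,p_i)$ converge to $(M,g)$, and that none is isometric to it. Apply Lemma 6.4, and then Theorem 1.1 with $k=6$. For large $i$, a $C^{8,\alpha}$ diffeomorphism pulls $(g_i,f_i)$ back to a shrinker $(g+H,f+\phi)$ on $M$. Here $\delta_fH=0$, $H\in\mathcal C^5_0$, and $\varepsilon=\|H\|_{\mathcal C^2_0}$ is as small as we wish. The metric $g+H$ has bounded curvature, so the soliton equation bounds the Hessian of its potential. Hence $d\phi$ and $\nabla^2\phi$ grow at most polynomially.

We use two standard identities [CZ12, CM25]. The linearization of $\frac12g-\mathrm{Ric}-\nabla^2f$ in the direction $(H,\phi)$ is
$$\hat LH+\delta^*\delta_fH+\nabla^2\psi,\qquad \psi=\tfrac12\operatorname{tr}H-\phi ,$$
and $\delta_f\hat L=\frac12L\delta_f$.

Subtracting the two soliton equations gives $\hat LH+\nabla^2\psi=\mathcal R$, where $\mathcal R$ contains the nonlinear terms. The connections of $g+H$ and $g$ differ by $(g+H)^{-1}*\nabla H$. Therefore
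$$|\mathcal R|\le C\big(|H||\nabla^2H|+|\nabla H|^2+|X||H||\nabla H|+|\nabla H||d\phi|\big).$$
Since $|\nabla^2H|+r|\nabla H|\le C\varepsilon$, this implies
$$|\mathcal R|\le C\varepsilon\big(|H|+|\nabla H|+|d\psi|\big).$$

Because $\delta_f\hat LH=0$, the tensors $\hat LH$ and $\nabla^2\psi$ are orthogonal in $L^2_f$. Lemma 6.5 and (6.3) now give
$$\|H\|_{H^1_f}+\|d\psi\|\le C\big(\|\hat LH\|+\|\nabla^2\psi\|\big)\le C\|\mathcal R\|\le C\varepsilon\big(\|H\|_{H^1_f}+\|d\psi\|\big).$$
For small $\varepsilon$, this forces $H=0$. So $(M_i,g_i)$ is isometric to $(M,g)$, and the isometry is smooth by the Myers–Steenrod theorem. This is a contradiction. ∎
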